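\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smooth first integrals of Nambu structures]{Smooth first integrals of Nambu structures with degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malgrange proved that a holomorphic integrable Pfaffian system which is singular in codimension at least 3 has a complete system of first integrals. This is false in the smooth category, where the positive results concern isolated singularities of one equation (Moussu) and nondegenerate singularities of Nambu structures (Dufour and Zung). We give a necessary and sufficient condition for the existence of smooth first integrals under Malgrange's hypothesis, in any codimension. We then show that an isolated complete intersection singularity of dimension at least 2, however degenerate, forces the existence of smooth first integrals exactly when the real Milnor fibers of its smooth representatives have zero first Betti number. Smooth normal forms and a Reeb--Thurston stability theorem for singular leaves follow.
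\end{abstract}

\maketitle

\section{Introduction}

A Nambu structure of order $q$ in dimension $n=p+q$ is a $q$-vector field $\Pi$ which can be written as $\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_q$ near each point where it is not zero. It defines a singular foliation of codimension $p$. Contracting $\Pi$ with a volume form gives an integrable $p$-form $\omega$ with the same foliation; see \cite{DZ}. This paper is about the following question: when is this foliation given, near a zero of $\Pi$, by the fibers of a smooth map to $\R^p$? Smooth always means $C^\infty$.

\begin{define}
A smooth Nambu structure on $(\R^n,0)$ which vanishes at $0$ is {\bf decomposable} if $\omega=\omega_1\wedge\dots\wedge\omega_p$ for some smooth 1-forms $\omega_i$. (Integrability then reads $d\omega_i\wedge\omega=0$.) It is {\bf singular in codimension at least 3} if the Taylor series of the coefficients of $\omega$ generate an ideal of height at least 3 in $\R[[x]]$. A {\bf complete system of first integrals} is a germ $f:(\R^n,0)\to(\R^p,0)$ such that
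\begin{equation}\label{eq:complete}
\omega=g\,df_1\wedge\dots\wedge df_p,\qquad g(0)\neq0 .
\end{equation}
\end{define}

The earlier results closest to ours are these.

1) In the holomorphic and formal categories, a decomposable structure which is singular in codimension at least 3 always has a complete system of first integrals. This is Malgrange's Frobenius theorem with singularities \cite{Mal1,Mal2}.

2) The smooth analogue fails, because a flat perturbation can create holonomy. For $p=1$ and an algebraically isolated singular point, Moussu \cite{Mou1,Mou2} showed that holonomy is the only obstruction.

3) For general $p$, suppose that the linear part of $\omega$ is $dx_{q+2}\wedge\dots\wedge dx_n\wedge dQ$, where $Q$ is a nondegenerate quadratic form in $x_1,\dots,x_{q+1}$ (nondegenerate Type~1). Then $\Pi$ is smoothly linearizable if $Q$ is definite \cite{DZ}, or more generally if neither index of $Q$ equals 2 \cite{Zung}. There are counterexamples for index 2 \cite{DZ}; see also \cite{Zeiser} for closed 1-forms.

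In the last section of \cite{Zung}, Zung asks for existence theorems for first integrals at degenerate singular points when $p>1$, and for a suitable notion of isolated singularity. He also interprets 3) as a singular form of Reeb stability. We answer these questions with two theorems. The first one identifies the obstruction in the smooth version of Malgrange's theorem, with no further assumption on the singular set.

\begin{define}
Let $\Gamma=(\Gamma^1,\dots,\Gamma^p)$ be 1-forms in $x\in\R^n$ which depend smoothly on $t\in\R^p$. Put
\[
\nabla=d_x+\sum_j\Gamma^j\wedge\frac{\partial}{\partial t_j},\qquad \Theta^i=\nabla\Gamma^i .
\]
We call $\Gamma$ a {\bf Godbillon--Vey connection} of $\Pi$ if $\Gamma^i|_{t=0}=\omega_i$ and the curvature $\Theta$ vanishes to infinite order along $\{t=0\}$. A piecewise $C^1$ curve $(x(s),t(s))$ is {\bf horizontal} if $\dot t=\Gamma(x,t)(\dot x)$.
\end{define}

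\begin{thm}\label{thm:criterion}
Let $\Pi$ be a smooth decomposable Nambu structure on $(\R^n,0)$ which is singular in codimension at least 3. Then $\Pi$ has a Godbillon--Vey connection, and for any such connection the following are equivalent:

{\rm (i)} $\Pi$ has a complete system of smooth first integrals.

{\rm (ii)} There are a neighborhood of $(0,0)$ and constants $C_N$ such that every horizontal curve in this neighborhood with $x(0)=x(1)$ satisfies, for all $N$,
\begin{equation}\label{eq:hol}
|t(1)-t(0)|\le C_N\,\mathrm{length}(x)\,\max_s|t(s)|^N .
\end{equation}
\end{thm}

Condition (ii) says that loops which are almost tangent to the leaves have almost no holonomy. These loops may pass through singular points.

When $p>1$ the zeros of $\Pi$ are usually not isolated. What one can ask is that they be isolated on the leaf through the origin. We write $B_R$ for the closed ball of radius $R$ centered at $0$.

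\begin{define}\label{def:finite}
A formal or smooth map $f:(\R^n,0)\to(\R^p,0)$ is of {\bf finite type} if its components and the $p\times p$ minors of $df$ generate an ideal of finite codimension; that is, $f=0$ is an isolated complete intersection singularity. A smooth germ $f$ of finite type is {\bf 1-acyclic} if, for every small $R>0$,
\[
H_1(f^{-1}(y)\cap B_R;\R)=0\quad\text{for all $y$ close enough to $0$.}
\]
These fibers may be empty, disconnected or singular. A smooth Nambu structure has {\bf formal type} $\hat f$ if the formal map $\hat f$ satisfies \eqref{eq:complete} at the level of Taylor series.
\end{define}

By a theorem of Tougeron, the formal maps which are not of finite type form a set of infinite codimension (see \cite{Wall}).

\begin{thm}\label{thm:main}
Let $\hat f:(\R^n,0)\to(\R^p,0)$ be a singular formal map of finite type, with $q=n-p\ge2$. The following are equivalent:

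{\rm (a)} Every smooth germ with Taylor series $\hat f$ is 1-acyclic.

{\rm (b)} Every smooth decomposable Nambu structure of formal type $\hat f$ has a complete system of smooth first integrals.
\end{thm}

If $d\hat f(0)$ has rank $p-1$, decomposability is automatic (Lemma \ref{lem:decomp}). Section \ref{sec:cor} contains examples satisfying (a), including some in which the 2-jet of $\Pi$ is zero. For finitely determined maps, (a) is a condition on a single polynomial map, and we get normal forms.

\begin{cor}\label{cor:normal}
Let $\Phi:(\R^n,0)\to(\R^p,0)$, $n-p\ge2$, be a singular polynomial map which is finitely determined for right-left equivalence, for instance a stable germ. Then $\Phi$ is 1-acyclic if and only if every smooth decomposable Nambu structure of formal type $\Phi$ satisfies $\omega=g\,d\Phi_1\wedge\dots\wedge d\Phi_p$, $g(0)\ne0$, in some smooth coordinates.
\end{cor}

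For the fold $\Phi=(x_{q+2},\dots,x_n,Q)$, 1-acyclicity means that neither index of $Q$ is 2. Together with the formal linearization of \cite{DZ}, this case gives the linearization theorem for integrable forms in \cite{Zung}.

Now let $\Pi$ be defined on a manifold, and suppose that it is decomposable and of finite formal type at each zero. An {\bf extended leaf} is a class of points which can be joined by piecewise $C^1$ paths on which the local forms $\omega_i$ vanish. It carries the length metric of these paths, and it may contain zeros of $\Pi$.

\begin{cor}\label{cor:reeb}
Let $q\ge2$, and let $L$ be a compact extended leaf such that {\rm (a)} holds at each zero of $\Pi$ on $L$. Suppose that $L$ is simply connected, or more generally that $H^1(L;\R)=0$ and the linear holonomy of $L$ is trivial. Then there is a proper smooth map $f$ from a neighborhood of $L$ to an open ball of $\R^p$ such that $f^{-1}(0)=L$ and $f$ is a complete system of first integrals at every point.
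\end{cor}

The proofs use no symmetry group and no stratification of the singular set. For Theorem \ref{thm:criterion}, we construct approximate first integrals by parallel transport inside thinner and thinner tubes around the leaves. We glue them with cut-off functions of the previous approximation, which makes the gluing error quadratic. For Theorem \ref{thm:main}, the holonomy estimate is proved during this iteration, by a quantitative form of Thurston's stability argument \cite{Thurston} and an isoperimetric inequality for semialgebraic sets.

Section \ref{sec:GV} constructs Godbillon--Vey connections. Sections \ref{sec:criterion} and \ref{sec:main} prove the two theorems, Section \ref{sec:cor} contains the corollaries and examples, and Section \ref{sec:remarks} some remarks.

\section{Division and Godbillon--Vey connections}\label{sec:GV}

In this section and the next, $\Pi$ is as in Theorem \ref{thm:criterion}. We follow the Godbillon--Vey algorithm as used by Malgrange \cite{Mal1,Mal2}. It rests on a division lemma of de Rham--Saito type \cite{Saito,Jak}. Our hypothesis concerns only Taylor series, so we first need a statement about depth in the ring of smooth functions. Let $U$ be a small open box around $0$, and $I\subset C^\infty(U)$ the ideal generated by the coefficients of $\omega$.

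\begin{lemma}\label{lem:koszul}
There are $P_1,P_2,P_3\in I$ such that, for every $m\ge1$, the Koszul cohomology of $(P_1^m,P_2^m,P_3^m)$ on $C^\infty(U)$ vanishes in degrees $0,1,2$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, $I$ and $z=(x_4,\dots,x_n)$ generate an ideal of finite codimension in the ring $\cE$ of smooth germs at $0$. By the preparation theorem \cite{Mal0}, $\cE/I\cE$ is a finite module over the germs in $z$. By Cayley--Hamilton, for $U$ small and $i=1,2,3$, the ideal $I$ contains a monic polynomial $P_i$ in $\sin x_i$ whose coefficients are smooth functions of $z$. Powers of $P_i$ have the same form, so we may take $m=1$. By a partition of unity it suffices to work on $\mathbb T^3\times Z$, where $Z$ is a closed ball in the $z$-space. In this proof $\|\cdot\|_k$ denotes the Sobolev norms there.

Let $d=\deg P_i$. For fixed $z$, the set $\{|P_i|\le\eps^d\}$ has measure at most $C\sqrt\eps$ in the circle. A trigonometric polynomial $\phi(x_i)$ of degree at most $\lambda$ satisfies $\sup|\phi|^2\le C\lambda\|\phi\|_{L^2}^2$. Taking $\eps=c\lambda^{-2}$ we get $\|P_i\phi\|_{L^2}\ge c'\lambda^{-2d}\|\phi\|_{L^2}$. Let $\pi$ be the orthogonal projection onto these polynomials, and
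\[
L_i=(\pi P_i^2\pi)^{-1}\pi P_i ,
\]
an operator in the variable $x_i$ which depends smoothly on $z$. Differentiating the inverse gives $\|L_ig\|_k\le C_k\lambda^{A(k+1)}\|g\|_k$ for some integer $A$. Moreover $\id-L_iP_i=(\id-L_iP_i)(\id-\pi)$, and $L_i$ commutes with $P_l$ and $L_l$ for $l\ne i$.

Let $D=\sum P_i\,e_i\wedge$ be the Koszul differential, $\iota_i$ the contraction dual to $e_i$, and $\kappa_i=\id-DL_i\iota_i-L_i\iota_iD$. Then $\kappa_i$ acts by $\id-L_iP_i$ on the monomials which do not contain $e_i$, and by $\id-P_iL_i$ on the others. The $\kappa_i$ commute, and their product is $\kappa^\lambda=\id-Dh^\lambda-h^\lambda D$, where $h^\lambda=L_1\iota_1+\kappa_1L_2\iota_2+\kappa_1\kappa_2L_3\iota_3$. A monomial of degree at most 2 omits some $e_i$. Hence, after enlarging $A$, in degrees at most 2 we have for all $k,N$
\[
\|h^\lambda a\|_k\le C_k\lambda^{A(k+1)}\|a\|_k,\qquad
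\|\kappa^\lambda a\|_k\le C_{k,N}\lambda^{A(k+1)-N}\|a\|_{k+N}.
\]

Let $a$ be a cocycle of degree at most 2. Then $Dh^\lambda a=a-\kappa^\lambda a$ tends to $a$. Put $b_j=(h^{2^{j+1}}-h^{2^j})a$. The sequence $Db_j$ decreases faster than any power of $2^{-j}$ in every norm. With $\mu=2^{(A+1)j}$, so does $b_j'=h^\mu Db_j+\kappa^\mu b_j$, because
\[
\|\kappa^\mu b_j\|_k\le C\mu^{A(k+1)-N}2^{jA(k+N+1)}=C\,2^{j(A(A+2)(k+1)-N)} .
\]
Since $Db_j'=Db_j$, we obtain $a=D(h^1a+\sum_{j\ge0}b_j')$.
\end{proof}

Let $\Omega^k_m$ be the space of $k$-forms on $U$ whose coefficients are homogeneous polynomials of degree $m$ in $t$, and put $\partial=\sum_j\omega_j\wedge\partial/\partial t_j$.

\begin{lemma}\label{lem:division}
Let $k\in\{1,2\}$ and $\beta\in\Omega^k_m$. Suppose that $\partial\beta=0$ if $m\ge1$, and that $\beta\wedge\omega=0$ if $m=0$. Then $\beta\in\partial\Omega^{k-1}_{m+1}$. The same holds over $\R[[x]]$. Integrability of $\omega$ is not needed.
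\end{lemma}

\begin{proof}
Consider the complex of free modules $0\to C^0\to\dots\to C^{k+1}$, where $C^i=\Omega^i_{m+k-i}$, and where the last arrow is replaced by $\wedge\,\omega$ if $m=0$. At a prime ideal which does not contain $I$, the $\omega_j$ are part of a basis, so the localized complex is exact in degrees at most $k$ by the polynomial Poincar\'e lemma. Thus each cohomology class in these degrees is killed by powers of the $P_i$.

Local cohomology $H^*_P$ with respect to $(P_1,P_2,P_3)$ is the direct limit of the Koszul cohomologies of the powers. By Lemma \ref{lem:koszul} it vanishes on free modules in degrees $0,1,2$. Hence $C^0\to C^1$ is injective, and $H^0_P$ and $H^1_P$ vanish on $E=C^1/C^0$. This gives exactness at $C^1$. If $k=2$, then $E\subset C^2$ and $H^0_P(C^2/E)=0$, which gives exactness at $C^2$. Over $\R[[x]]$, use any regular sequence of length 3 in the ideal of coefficients.
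\end{proof}

\begin{prop}\label{prop:GV}
$\Pi$ has a Godbillon--Vey connection. For any such connection, a complete system of smooth first integrals $f$ extends to a smooth map $H(x,t)$, with $H(x,0)=f(x)$, such that $\partial_tH(0,0)$ is invertible and $\nabla H$ is flat along $\{t=0\}$.
\end{prop}

\begin{proof}
Subscripts denote homogeneous parts in $t$. Put $\Gamma_0^i=\omega_i$. Adding $\Gamma_{m+1}$ to $\Gamma$ changes $\Theta_m$ by $\partial\Gamma_{m+1}$ and does not change the lower terms. As $d\omega_i\wedge\omega=0$, Lemma \ref{lem:division} lets us make $\Theta_0=0$. If $\Theta$ has no terms of degree less than $m\ge1$, the Bianchi identity $\nabla\Theta^i=\sum_j\Theta^j\wedge\partial\Gamma^i/\partial t_j$ gives $\partial\Theta_m=0$, so we can make $\Theta_m=0$. Borel's lemma then gives $\Gamma$.

By \eqref{eq:complete} and Lemma \ref{lem:division}, $df_i=\sum_j a_{ij}\omega_j$, and $g\det(a_{ij})=1$. Start with the map whose components are $f_i-\sum_j a_{ij}t_j$; then $(\nabla H)_0=0$. If $\nabla H$ has no terms of degree less than $m\ge1$, then $\partial(\nabla H)_m=0$, because $\nabla^2H=\sum\Theta^j\,\partial H/\partial t_j$ is flat. So we can remove $(\nabla H)_m$ by adding a term of degree $m+1$ to $H$. We conclude by Borel's lemma.
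\end{proof}

Fix a Godbillon--Vey connection, and cut it off so that it has compact support in $t$. Horizontal lifting along a path $\gamma$ near $0$ then defines a diffeomorphism $\tau_\gamma$ of $\R^p$. The usual formula for the variation of holonomy in terms of curvature gives, for a Euclidean triangle $\Delta$,
\begin{equation}\label{eq:triangle}
|\tau_{\partial\Delta}(t)-t|\le C_N\,\mathrm{area}(\Delta)\,(|t|+\mathrm{diam}\,\Delta)^N .
\end{equation}
Let $S_c(x,t)=\tau_{[x,c]}(t)$ be the transport along the segment from $x$ to $c$. Applying \eqref{eq:triangle} to thin triangles gives
\begin{equation}\label{eq:radial}
|\nabla S_c(x,t)|\le C_N(|t|+|x-c|)^N .
\end{equation}

From now on we put $H_0=S_0$ and $f_0=H_0(\cdot,0)$. Then $H_0(0,t)=t$, and $\nabla H_0$ is flat at $(0,0)$. So $\Pi$ has formal type $\hat f_0$, the Taylor series of $f_0$. Any other formal type of $\Pi$ is $\hat\phi\circ\hat f_0$ for a formal diffeomorphism $\hat\phi$. Indeed, it extends as in Proposition \ref{prop:GV} to a formal solution of $\nabla\hat H=0$, and $\nabla=d_x$ in the formal coordinates $(x,\hat H_0)$.

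\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

If (i) holds, take $H$ as in Proposition \ref{prop:GV}. Along a horizontal curve, the derivative of $H$ is $\nabla H(\dot x)=O(|t|^N|\dot x|)$. Since $H(x(0),\cdot)$ is uniformly bi-Lipschitz near $0$, we get (ii). The rest of this section proves the converse.

\subsection{Step 1: The iteration scheme}

A function $\fn(\delta)\ge0$ is called {\bf negligible} if it is $O(\delta^N)$ for every $N$ as $\delta\to0$. Fix integers $r\ge3$, $M\ge2$ and $K\ge6n+12$. The radius $R$ will be chosen last, and small. Constants and negligible functions never depend on $R$ or on the index $j$. Put
\[
B=B_R,\qquad \delta_0=R^M,\qquad\delta_{j+1}=\delta_j^{3/2},\qquad\sigma_j=\delta_j^{5/4}.
\]
We will construct smooth maps $H_j:B\times\{|t|\le R\}\to\R^p$, and $\|\cdot\|_k$ now denotes the $C^k$ norm on this domain. Put $f_j=H_j(\cdot,0)$ and
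\begin{gather*}
T_j(y,\rho)=\{x\in B:|f_j(x)-y|\le\rho\},\\
W_j=T_j(0,\delta_0+\delta_j)\times\{|t|\le\delta_j\},\qquad \eps_j=\sup_{W_j}|\nabla H_j| .
\end{gather*}
Given a negligible function $\fn$, consider two conditions.

\medskip\noindent
$(A_j)$ For $i\le j$, we have $H_i=H_0$ near $(0,0)$ and $\eps_i\le\delta_i^K$. For $i<j$, we have $\|H_{i+1}-H_i\|_r\le\delta_i^2$.

\medskip\noindent
$(Q_j)$ If $|y|\le\delta_0+\sigma_j$, $|t|\le\sigma_j$, and $\gamma$ is a polygonal loop in $T_j(y,\sigma_j)$ with at most $\delta_j^{-2n}$ sides, then $|\tau_\gamma(t)-t|\le\fn(\delta_j)$.
\medskip

By \eqref{eq:radial}, $(A_0)$ holds for small $R$. Under $(A_j)$ we have $\|H_j-H_0\|_r\le\delta_0$. In particular $\|H_j\|_3$ is bounded and $|\partial_tH_j-\id|\le1/2$. Interpolating in $t$, we also get
\begin{equation}\label{eq:C1}
|\partial_t\nabla H_j|\le C\delta_j^{K/2}\quad\text{on }W_j .
\end{equation}

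\begin{prop}\label{prop:iteration}
There is $K_0$, depending only on $r$ and $\Gamma$, with the following property. For any $K\ge K_0$, any $M$ and any $\fn$, if $R$ is small enough, then from $(A_j)$ and $(Q_j)$ one can construct $H_{j+1}$ such that $(A_{j+1})$ holds. If $(Q_j)$ holds at every stage, the maps $f_j$ converge in $C^\infty(B)$ to a map whose germ at $0$ is a complete system of first integrals.
\end{prop}

We first control the transport along long paths.

\begin{lemma}\label{lem:transport}
Assume $(A_j)$ and $|y|\le\delta_0+\sigma_j$. Let $\gamma$ be a path in $T_j(y,\sigma_j)$ of length at most $\delta_j^{-2n}$. Its horizontal lifts starting from $|t|\le\sigma_j$ stay in $W_j\cap\{|t|\le8\sigma_j\}$. For these $t$ and $k\ge1$ we have $|D^k\tau_\gamma(t)|\le C_k\delta_j^{-2n(k-1)}$.
\end{lemma}

\begin{proof}
While the lift is in $W_j$, the map $H_j$ varies along it by at most $\delta_j^{K-2n}$. So $|H_j-y|\le3\sigma_j$ and $|t|\le2|H_j-f_j|\le8\sigma_j<\delta_j$, and the lift never leaves $W_j$. Let $J(s)=\partial t(s)/\partial t(0)$. Then
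\[
\frac{d}{ds}\big(\partial_tH_j\cdot J\big)=\partial_t\nabla H_j(\dot x)\cdot J .
\]
By \eqref{eq:C1} and Gronwall's lemma, $J$ and $J^{-1}$ are bounded. Each higher derivative solves the same linear variational equation as $J$, with an inhomogeneous term which is polynomial in the lower derivatives. Variation of constants bounds the $k$-th one by $C_k(1+\mathrm{length}\,\gamma)^{k-1}$.
\end{proof}

By this lemma, (ii) and $(A_j)$ imply $(Q_j)$, with $\fn(\delta)=\inf_NC_N\delta^{-2n}(8\delta^{5/4})^N$. So Theorem \ref{thm:criterion} follows from Proposition \ref{prop:iteration}, which we now prove.

\subsection{Step 2: Construction of $H_{j+1}$}

Write $H=H_j$, $\eps=\eps_j$ and $\delta=\delta_{j+1}$, so that $\sigma_j=\delta^{5/6}$ and $\delta_j^{-2n}=\delta^{-4n/3}$.

Fix a smooth $\varphi\ge0$ with compact support in $(-1,1)^n$ whose integer translates have sum 1; note that $\varphi=1$ near $0$. Put $\varphi_b(x)=\varphi(x/\delta-b)$ for $b\in\Z^n$. Keep those $b$ for which $\supp\varphi_b$ meets $B$, and choose points $x_b\in B\cap\supp\varphi_b$, with $x_0=0$. Let $\chi_a$ be the analogous partition of unity on $\R^p$, with centers $y_a=\delta a$, and keep those $a$ for which $|y_a|\le\delta_0+\sigma_j$. Let $\beta(t)$ be a rescaled bump function, equal to 1 near $\{|t|\le\delta\}$ and supported in $\{|t|\le2\delta\}$.

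For each $a$ we form a graph. Its vertices are those $b$ for which $\chi_a(H)\varphi_b\beta$ is not identically zero. Two vertices $b,b'$ are adjacent if $\supp\varphi_b$ and $\supp\varphi_{b'}$ meet in $B$. Choose a root in each connected component, taking the vertex $0$ whenever it belongs to that component. A simple edge path from a vertex $b$ to its root $c$ gives a polygonal path $\gamma_{ab}$ from $x_b$ to $x_c$. It has at most $C\delta^{-n}$ sides, each of length at most $C\delta$, and it lies in $T_j(y_a,C\delta)\subset T_j(y_a,\sigma_j)$. Define
\begin{gather}
h_{ab}(x,t)=H\big(x_c,\tau_{\gamma_{ab}}(S_{x_b}(x,t))\big),\notag\\
H_{j+1}=H+\beta\sum_{a,b}\chi_a(H)\,\varphi_b\,(h_{ab}-H).\label{eq:newH}
\end{gather}
At each point only a bounded number of terms are nonzero. Near $(0,0)$ only $b=0$ occurs, and $h_{a0}=H(0,S_0(x,t))=H_0$. So $H_{j+1}=H_0$ there.

For $x\in B\cap\supp\varphi_b$ and $|t|\le2\delta$, Lemma \ref{lem:transport} and \eqref{eq:radial} give
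\begin{equation}\label{eq:hab}
|h_{ab}-H|\le C\eps\delta^{1-n}\le\eps\delta^{-n},\qquad|\nabla h_{ab}|\le C_N\delta^N .
\end{equation}
Suppose that $x$ also lies in $\supp\varphi_{b'}$, for another vertex $b'$ of the same graph. The two paths from $x$ to the root form a loop $\gamma$ to which $(Q_j)$ applies, and $h_{ab}(x,t)=h_{ab'}(x,\tau_\gamma(t))$. Since $h_{ab'}$ is uniformly Lipschitz in $t$,
\begin{equation}\label{eq:overlap}
|h_{ab}-h_{ab'}|\le C\,\fn(\delta_j)\qquad\text{for }|t|\le\delta .
\end{equation}

By \eqref{eq:hab}, $\|H_{j+1}-H\|_0\le\eps\delta^{-n}\le\delta$. Hence $|H|\le\delta_0+4\delta$ on $W_{j+1}$, and near this set $H_{j+1}=\sum\chi_a(H)\varphi_bh_{ab}$. At a point $(x,t)\in W_{j+1}$ choose $b'$ with $\varphi_{b'}(x)>0$. Using $\sum d\varphi_b=0$ and $\sum d\chi_a=0$, we find
\begin{multline*}
\nabla H_{j+1}=\sum\chi_a(H)\varphi_b\nabla h_{ab}+\sum\chi_a(H)(h_{ab}-h_{ab'})\,d\varphi_b\\
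+\sum\varphi_b\,(h_{ab}-H)\,d\chi_a(\nabla H).
\end{multline*}
The first two sums are negligible by \eqref{eq:hab} and \eqref{eq:overlap}. The third is at most $C\delta^{-n-1}\eps^2$. Since $\eps^{1/4}\le\delta^{K/6}\le\delta^{n+2}$, there is a negligible $\fn_1$ such that
\begin{equation}\label{eq:newton}
\eps_{j+1}\le\fn_1(\delta_j)+\eps_j^{7/4}.
\end{equation}
In particular $\eps_{j+1}\le\delta_{j+1}^K$ if $R$ is small.

\subsection{Step 3: Convergence}

Put $a_{j,k}=1+\|H_j\|_k$. Differentiate \eqref{eq:newH} $k\ge1$ times. Each resulting term contains at most one derivative of $H$ of order $k$, so Lemma \ref{lem:transport} gives
\[
a_{j+1,k}\le C_k\,\delta_{j+1}^{-c_k}\,a_{j,k-1}^{c_k}\,a_{j,k}.
\]
The numbers $a_{j,0}$ are bounded, and $\prod_{i\le j}\delta_i\ge\delta_j^3$. By induction on $k$, we get $a_{j,k}\le\delta_j^{-A_k}$ for all the maps constructed so far, including the new one. The exponents $A_k$ depend only on $k$ and $\Gamma$, and not on $K$ or $M$. The interpolation inequality $\|u\|_k\le C_kR^{-k}\|u\|_0^{1/2}\|u\|_{2k}^{1/2}$ now gives
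\begin{equation}\label{eq:interp}
\|H_{j+1}-H_j\|_k\le\delta_j^{-A_k'}\,\eps_j^{1/2},
\end{equation}
with $A'_k$ depending only on $k$ and $\Gamma$. For $K\ge2A_r'+4$ this completes the proof of $(A_{j+1})$.

Suppose that the construction continues forever, and write $\eps_j=\delta_j^{k_j}$, with $K\le k_j\le\infty$. By \eqref{eq:newton}, $k_{j+1}\ge\min(N,7k_j/6)-o(1)$ for every $N$. Hence $k_j\to\infty$, and by \eqref{eq:interp} the $H_j$ converge in $C^\infty$ to a map $H_\infty$. Put $f=H_\infty(\cdot,0)$; then $f(0)=0$. If $|f(x)|<\delta_0$, the point $(x,0)$ lies in $W_j$ for all large $j$, so $\nabla H_\infty(x,0)=0$. This means that $df=-\sum_i(\partial H_\infty/\partial t_i)\,\omega_i$ near $0$, where $\partial_tH_\infty$ is invertible. Proposition \ref{prop:iteration} and Theorem \ref{thm:criterion} follow.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following standard facts about a singular germ $f$ of finite type \cite{Looijenga,Martinet,Wall}.

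1) The ideal of $p\times p$ minors of $df$ has height $q+1$ in $\R[[x]]$. So Sections \ref{sec:GV} and \ref{sec:criterion} apply when $q\ge2$.

2) (Finite contact determinacy.) In suitable smooth coordinates, $f$ is an invertible matrix of functions times a polynomial map $F_0$.

3) (Versality.) Let $F_1,\dots,F_\mu$ be polynomial maps which span the quotient of $\cE^p$ by the submodule generated by the $\partial F_0/\partial x_i$ and by $(F_0)\cE^p$. Put $F(x,u)=F_0+\sum u_lF_l$. Then every smooth deformation of $F_0$ with parameter $y$ can be written as $A(x,y)F(\psi(x,y),u(y))$, where $A(x,0)=\id$, $\psi(x,0)=x$ and $u(0)=0$.

4) Near $0$, the set $f^{-1}(0)\setminus\{0\}$ is nonsingular and transverse to the spheres centered at $0$, and $f^{-1}(0)\cap B_R$ is a topological cone. Hence, for small $R'<R$ and $y$ close enough to $0$, the set $f^{-1}(y)\cap B_R$ deformation retracts onto $f^{-1}(y)\cap B_{R'}$.

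By 4), $H_1(f^{-1}(y)\cap B_{R'})$ injects into the homology of any set lying between these two. So 1-acyclicity does not depend on coordinates. By Borel's lemma, (a) is invariant under formal changes of coordinates in the source and in the target.

\subsection{Step 1: Counterexamples}

We first show that (b) implies (a). The construction extends the examples for index 2 in \cite{DZ}. Let $f$ have Taylor series $\hat f$ and not be 1-acyclic, and fix a small $R_0$. By 3), the fibers of $f$ are locally diffeomorphic to algebraic sets. By 4), there are distinct values $y_k\to0$, $y_k\ne0$, and piecewise $C^1$ loops $\gamma_k\subset f^{-1}(y_k)$ which shrink to $0$ and are nonzero in $H_1(f^{-1}(y_k)\cap B_{R_0};\R)$. Each of these fibers is a neighborhood retract. So there is a smooth 1-form $\alpha_k$ on $B_{R_0}$ which is closed near the fiber and satisfies $\int_{\gamma_k}\alpha_k=1$.

Choose bump functions $\chi_k$ on $\R^p$, equal to 1 near $y_k$, whose supports are disjoint, avoid $0$, and are so small that $\alpha_k$ is closed near $f^{-1}(\supp\chi_k)$. With $e_1=(1,0,\dots,0)$, put
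\[
\Gamma=df+\sum_kc_k\,\chi_k(f-t)\,\alpha_k\,e_1 .
\]
If $c_k>0$ decreases fast enough, the series converges in $C^\infty$. The curvature is $\Theta=\sum c_k\chi_k(f-t)\,d\alpha_k\,e_1$. Each term vanishes near $\{t=0\}$, so $\Theta$ is flat along $\{t=0\}$. Thus the forms $\omega_i=\Gamma^i|_{t=0}$ define a decomposable Nambu structure with Godbillon--Vey connection $\Gamma$. It has formal type $\hat f$, because $\omega_i-df_i$ is flat at $0$.

For small $c_k$, the horizontal lift of $\gamma_k$ starting at $t=0$ is $t(s)=c_k(\int_0^s\gamma_k^*\alpha_k)e_1$. It has $|t(1)|=c_k$ and $\max|t|\le m_kc_k$, where $m_k$ does not depend on $c_k$. Choose $c_k$ such that $c_km_k^2\,\mathrm{length}(\gamma_k)\to0$. Then \eqref{eq:hol} fails for $N=2$ in every neighborhood of $(0,0)$, and there is no complete system of smooth first integrals.

\subsection{Step 2: Polynomial models of the fibers}

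From now on assume (a), and let $\Pi$ be decomposable of formal type $\hat f$. We will verify $(Q_j)$. By 2) and the last paragraph of Section \ref{sec:GV}, we may assume that $\hat f=\hat f_0$, and that this is the Taylor series of a smooth map $f_*$ equal to an invertible matrix times a polynomial map $F_0$. By 3),
\begin{equation}\label{eq:versal}
f_*(x)-y=A(x,y)\,F(\psi_*(x,y),u_*(y)),
\end{equation}
with $A$ invertible, $\psi_*(x,0)=x$ and $u_*(0)=0$.

We use the \L ojasiewicz inequality and Hardt's theorem \cite{BCR}. The latter says that a continuous semialgebraic map is semialgebraically trivial, compatibly with finitely many given semialgebraic subsets, over each piece of a finite semialgebraic partition of its target.

For a map $g$ to $\R^p$ put $\Lambda g=|g|+|dg_1\wedge\dots\wedge dg_p\wedge d|x|^2|$. By 4) and the \L ojasiewicz inequality, there are $\nu$ and a small $R_0$ such that
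\begin{equation}\label{eq:loj}
\Lambda F_0\ge|x|^\nu,\qquad\Lambda f_*\ge|x|^\nu\qquad\text{on }B_{R_0}.
\end{equation}
(The two functions are comparable.) Let $X(R',u)=\{x\in B_{R'}:F(x,u)=0\}$. By \eqref{eq:loj}, if $R_0$ is small, $0<R'\le R_0$ and $|u|\le R'^{\,\nu+1}$, then $X(R',u)$ is a deformation retract of $X(R_0,u)$. The set
\[
\cB=\{u:H_1(X(R_0,u);\R)\ne0\}
\]
is semialgebraic by Hardt's theorem, and $0\notin\cB$.

\begin{lemma}\label{lem:avoid}
There is $m$ such that $\dist(u_*(y),\cB)\ge|y|^m$ for all small $y$.
\end{lemma}

\begin{proof}
Otherwise there are $y_i\ne0$ with $|y_{i+1}|<|y_i|/4$, and $u_i\in\cB$ with $|u_i-u_*(y_i)|<|y_i|^i$. Bump functions of radius $|y_i|/2$ give a smooth map $w(y)$, flat at $0$, with $u_*(y_i)+w(y_i)=u_i$. By \eqref{eq:versal} and the implicit function theorem, the equation $F(\psi_*(x,y),u_*(y)+w(y))=0$ is equivalent to $y=\tilde f(x)$, where $\tilde f-f_*$ is flat at $0$. For small $R'$ and large $i$, the map $\psi_*(\cdot,y_i)$ sends $\tilde f^{-1}(y_i)\cap B_{R'}$ onto a set lying between $X(R'/2,u_i)$ and $X(R_0,u_i)$. This set has $H_1\ne0$, which contradicts (a).
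\end{proof}

Put $Z=\{u:|u|\le1,\ \dist(u,\cB)\ge|u|^{m+1}\}$. It is compact, semialgebraic and disjoint from $\cB$.

\begin{lemma}\label{lem:model}
There is an integer $r\ge3$ with the following property. Let $0<s\le1/r$ and $|y|\le s$. Let $f$ be a smooth map on $B_{R_0}$ with Taylor series $\hat f$ and $\|f-f_*\|_{C^r}\le s^r$. Then there are $u\in Z$ and a smooth map $\psi:B_{1/r}\to\R^n$ such that
\[
|u|\le rs,\qquad\|\psi-\id\|_{C^1}\le rs,\qquad r^{-1}|f-y|\le|F(\psi,u)|\le r|f-y| .
\]
\end{lemma}

\begin{proof}
First let $f^s$ be a smooth one-parameter family with $f^0=f_*$, all of whose members have Taylor series $\hat f$. We follow Martinet's proof of versality \cite{Martinet}, keeping track of orders of vanishing. Put
\[
G(x,y,s,w)=f^s(x)-y+A(x,y)\sum_lw_lF_l(\psi_*(x,y)),
\]
so that $G=A\,F(\psi_*,u_*+w)$ when $s=0$. Let $N$ be the quotient of $\cE^p_{x,y,s,w}$ by the submodule generated by the $\partial G/\partial x_i$ and by $(G)\cE^p_{x,y,s,w}$. By the preparation theorem, the $\partial G/\partial w_l$ generate $N$ over $\cE_{y,s,w}$.

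Let $\fm=(x_1,\dots,x_n)$. Since $f_*$ is of finite type and $f^s-f_*$ is flat in $x$, Nakayama's lemma gives $\fm^kN\subset(y,w)N$ for some $k$. Hence $\fm^{km}N\subset(y,w)^mN$. As $\partial G/\partial s$ is flat in $x$, there is a vector field
\[
Y=\frac\partial{\partial s}+\sum_la_l(y,s,w)\frac\partial{\partial w_l}+\sum_i\xi_i(x,y,s,w)\frac\partial{\partial x_i},\qquad a_l\in(y,w)^m,
\]
such that $YG$ is a matrix of functions times $G$. Follow its flow from $(x,y,s,0)$ back to $s=0$. We obtain, with $A'$ invertible and $\psi(x,0,0)=x$,
\begin{equation}\label{eq:family}
f^s(x)-y=A'\,F\big(\psi(x,y,s),u_*(y)+w(y,s)\big),\qquad|w(y,s)|\le C|s||y|^m .
\end{equation}
By Lemma \ref{lem:avoid}, $u_*(y)+w(y,s)\in Z$ for small $(y,s)$.

Now suppose that the lemma fails for every $r$. We use the device of the special curve lemma of \cite{KM}. Take counterexamples $(s_i,y_i,g_i)$ for $r_i\to\infty$, with $s_{i+1}<s_i/4$. Let $\chi$ be a bump function supported in $(1/2,2)$ with $\chi(1)=1$. The family $f^s=f_*+\sum_i\chi(s/s_i)(g_i-f_*)$ is smooth, and $f^{s_i}=g_i$. For large $i$, formula \eqref{eq:family} at $(y_i,s_i)$ gives a contradiction.
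\end{proof}

\subsection{Step 3: Filling loops in tubes}

Let $\lambda=(R',u)$ range over the compact semialgebraic set $\{0\le R'\le R_0,\ u\in Z,\ |u|\le R'^{\,\nu+1}\}$, and put
\[
V_\lambda(\rho)=\{x\in B_{R'}:|F(x,u)|\le\rho\}.
\]
Homology is taken with real coefficients. By construction $H_1(V_\lambda(0))=0$.

\begin{lemma}\label{lem:gap}
There is $\theta\in(0,1)$ such that, for all small $\delta$ and all $\lambda$, there is $\rho\in[\delta,\delta^\theta]$ with $H_1(V_\lambda(\rho'))=0$ for every $\rho'\in[\rho,\rho^{1/3}]$.
\end{lemma}

\begin{proof}
We claim that for each $\rho>0$ there is $\eta\in(0,\rho]$ such that $H_1(V_\lambda(\eta))\to H_1(V_\lambda(\rho))$ is zero for all $\lambda$. If not, take counterexamples with $\lambda_i=(R_i',u_i)\to\lambda$ and $\eta_i\to0$. The compact semialgebraic set $V_\lambda(0)$ has arbitrarily small neighborhoods $O$ in $\R^n$ with $H_1(O)=0$. For $O$ small and $i$ large, $V_{\lambda_i}(\eta_i)\subset O$, and the nearest point projection onto $B_{R_i'}$ maps $O$ into $V_{\lambda_i}(\rho)$. So the inclusion factors through $O$, a contradiction.

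By Hardt's theorem, the set of pairs $(\rho,\eta)$ as in the claim is semialgebraic. So we may take $\eta=\rho^k$ for small $\rho$, with a fixed $k\ge3$. By Hardt's theorem again, there is $l\ge1$ such that for each $\lambda$ the function $|F(\cdot,u)|$ on $B_{R'}$ is a trivial fibration over every interval which avoids at most $l$ exceptional values.

Put $\rho_i=\delta^{(2k)^{-i}}$ for $0\le i\le l$. One of the disjoint intervals $[\rho_i,\rho_i^{1/k}]$ contains no exceptional value. Over it, all the inclusions between the sets $V_\lambda(\rho')$ are homotopy equivalences, while the inclusion of the first set in the last is zero on $H_1$. So $\theta=(2k)^{-l}$ works.
\end{proof}

We will use two more facts. Semialgebraic chains define currents for which Stokes' formula holds \cite{Hardt}. The members of a semialgebraic family of two-dimensional subsets of a ball have bounded area \cite{YC}.

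\begin{lemma}\label{lem:iso}
If $V=V_\lambda(\rho)$ has $H_1(V)=0$, then every polygonal loop in $V$ with $k$ sides bounds a real 2-chain in $V$ of mass at most $Ck$, where $C$ does not depend on $\lambda$ or $\rho$.
\end{lemma}

\begin{proof}
By Hardt's theorem and triangulation, we can choose a base point in each component of $V$, and arcs $p_x\subset V$ from the base point to $x$, which form a semialgebraic family in $(\lambda,\rho,x)$. The loop is a sum of $k$ cycles $p_x+[x,x']-p_{x'}$. Apply Hardt's theorem over the parameters $(\lambda,\rho,x,x')$, compatibly with these three arcs and their endpoints, and triangulate one fiber over each piece. We get finitely many simplicial cycles in finitely many complexes. Fill each of them once, and carry the fillings back by the trivializations. Their coefficients are bounded, and their simplices belong to finitely many semialgebraic families, so they have bounded mass.
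\end{proof}

\begin{prop}\label{prop:fill}
There are $M\ge2$ and $C_*\ge1$ such that the following holds for small $R$. Let $f$ be smooth on $B_R$, with Taylor series $\hat f$ and $\|f-f_*\|_{C^r}\le2R^M$. Let $|y|\le2R^M$ and $0<\delta\le R^M$, and put $T(\rho)=\{x\in B_R:|f(x)-y|\le\rho\}$. Then there is $\rho\in[\delta,\delta^\theta]$ such that
\begin{equation}\label{eq:fill}
\Big|\int_\gamma\alpha\Big|\le k\,\delta^{-C_*}\sup_{T(C_*\rho')}|d\alpha|
\end{equation}
for every $\rho'\in[\rho,\rho^{1/2}]$, every polygonal loop $\gamma$ in $T(\rho')$ with $k$ sides, and every smooth 1-form $\alpha$ on $\R^n$.
\end{prop}

\begin{proof}
Put $s=R^{M_1}$. We take $M_1$ large in terms of $\nu$, and then $M$ large in terms of $M_1,r,\nu,\theta$. Seeley's extension operator \cite{Seeley}, rescaled to $B_R$, loses a factor $CR^{-r}$ in the $C^r$ norm. So $f$ extends to $B_{R_0}$ with $\|f-f_*\|_{C^r}\le s^r$. Take $u$ and $\psi$ from Lemma \ref{lem:model}, put $\lambda=(R+rs,u)$, and take $\rho$ from Lemma \ref{lem:gap}.

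The loop $\psi(\gamma)$ lies in $V_\lambda(r\rho')$. Cut it into at most $Ck/\delta$ arcs of length at most $c\delta$, with $c$ small. The convex hull of each arc lies in $V=V_\lambda(2r\rho')$, and the arc and its chord bound a cone of area at most $C\delta^2$. Since $\rho\le2r\rho'\le\rho^{1/3}$, Lemma \ref{lem:iso} applies to the polygon of chords. So $\psi(\gamma)$ bounds a current of mass at most $Ck/\delta$ in $V$. Applying $\psi^{-1}$, we see that $\gamma$ bounds a current of mass at most $Ck/\delta$ in
\[
\{|x|\le R+2rs,\ |f-y|\le2r^2\rho'\}.
\]
On this set $|f|\le2R^M+2r^2R^{M\theta/2}<R^{\nu+1}$.

It remains to push this current into $B_R$. By \eqref{eq:loj}, on $\{R/2<|x|<2R,\ |f|<R^{\nu+1}\}$ we have $|df_1\wedge\dots\wedge df_p\wedge d|x|^2|\ge cR^\nu$. On this open set, the vector field $\xi$ of least norm with $\xi f=0$ and $\xi|x|=-1$ has $C^1$ norm at most $R^{-\nu'}$, where $\nu'$ depends only on $\nu$ and $n$. Take $M_1>\nu'$. Move each point with $|x|>R$ along $\xi$ for the time $|x|-R$, and leave $B_R$ fixed. This retracts $\{|x|<R+3rs,\ |f|<R^{\nu+1}\}$ into $B_R$ and preserves $f$. Since the time is at most $3rs\le R^{\nu'}$, the retraction has local Lipschitz constant at most $CR^{-\nu'}$. The image current has boundary $\gamma$, support in $T(2r^2\rho')$, and mass at most $Ck\delta^{-1}R^{-2\nu'}$. As $\delta\le R$, this gives \eqref{eq:fill}.
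\end{proof}

\subsection{Step 4: Thurston's argument}

We run the iteration of Section \ref{sec:criterion} with these $r$ and $M$. By Proposition \ref{prop:iteration}, the following lemma finishes the proof.

\begin{lemma}\label{lem:thurston}
If $K$ is large enough, there is a negligible function $\fn$ such that, for small $R$, $(A_j)$ implies $(Q_j)$ for every $j$.
\end{lemma}

\begin{proof}
In this proof $\delta=\delta_j$. Fix $\ell$ with $(2/3)^\ell\le\theta/4$. Let $y$, $t$ and a loop $\gamma_0$ based at a point $z_0$ be as in $(Q_j)$.

If $j<\ell$, then $R$ is at most a fixed positive power of $\delta$. By Lemma \ref{lem:transport} and \eqref{eq:radial}, $H_0$ varies by at most $C_NR^N\delta^{-2n}$ along the lift of $\gamma_0$. This is negligible, so $(Q_j)$ holds. From now on let $j\ge\ell$, and put $i=j-\ell$, so that $\delta_i=\delta^{(2/3)^\ell}$.

\smallskip
{\it Transport is close to the identity.} Since $f_0-f_*$ is flat at $0$, condition $(A_j)$ lets us apply Proposition \ref{prop:fill} to $f_j$, $y$ and $\delta$. Let $\rho$ and $T(\cdot)$ be as given there. We have $\rho^{1/2}\le\delta_i^2$ and $|f_j-f_i|\le2\delta_i^2$. Hence $|f_i-y|\le3\delta_i^2$ on $T(\rho^{1/2})$, and $T(\rho^{1/2})\times\{|t|\le\delta_i\}\subset W_i$.

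Over $T(\rho^{1/2})$ we use $H_i(x,\cdot)$ as the fiber coordinate instead of $t$. Its range contains the ball of radius $\delta_i/3$ around the point $v=H_i(z_0,t)$, which stays fixed in what follows. In this coordinate a horizontal curve has velocity $\nabla H_i(\dot x)$. Let $Y$ be the ball of radius $\delta_i/4$ around $v$. By $(A_i)$ and \eqref{eq:C1}, the transport $g_\gamma$ along any path $\gamma$ in $T(\rho^{1/2})$ of length at most $\delta^{-2n}$ satisfies
\begin{equation}\label{eq:near}
\|g_\gamma-\id\|_{C^1(Y)}\le e:=\delta^L ,
\end{equation}
where $L$ is as large as we wish if $K$ is large.

Let $C_1$ be a large constant and $\rho_k=C_1^k\rho$, and let $k_0$ be the largest $k$ with $\rho_k\le\rho^{1/2}$. Then $k_0\ge c\log(1/\delta)$. For $k\le k_0$ let $D_k$ be the supremum of $|g_\gamma(v)-v|$ over the polygonal loops $\gamma$ in $T(\rho_k)$ with at most $\delta^{-2n}$ sides; thus $D_k\le e$. We will show that
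\begin{equation}\label{eq:descent}
D_k\le\delta D_{k+1}+\fn_2(\delta)\qquad(k<k_0),
\end{equation}
with $\fn_2$ negligible. It follows that $|\tau_{\gamma_0}(t)-t|\le2D_0\le2\delta^{k_0}+4\fn_2(\delta)$, which is negligible, as required.

\smallskip
{\it An approximate cocycle.} Let $\gamma$ be a loop as in the definition of $D_k$. Put $S=T(\rho_{k+1}/2)$ and $\kappa=10\sqrt n$. Call two points of $S$ equivalent if they are joined by a chain of points of $S$ with steps at most $\kappa\delta$. For $C_1$ large, the polygon of such a chain lies in $T(\rho_{k+1})$. A chain with the least number of steps has at most $C\delta^{-n}$ steps, because its non-consecutive points are $\kappa\delta$-separated. Choose a base point in each class, using the base point of $\gamma$ in its class. For $x\in S$ let $p_x$ be the polygon of such a minimal chain from the base point to $x$.

For $x,x'\in S$ with $|x-x'|\le\kappa\delta$, let $g_{xx'}$ be the transport along $p_x$, then $[x,x']$, then $p_{x'}$ backwards. Put $c(x,x')=g_{xx'}(v)-v$, so that $|c(x,x')|\le D_{k+1}$. If three points of $S$ are within $\kappa\delta$ of each other, then $g_{x'x''}\circ g_{xx'}$ and $g_{xx''}$ differ only by the transport around a small triangle, at height $|t|\le\delta_i$. By \eqref{eq:triangle} and \eqref{eq:near},
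\begin{equation}\label{eq:cocycle}
|c(x,x')+c(x',x'')-c(x,x'')|\le\eta:=eD_{k+1}+\fn_3(\delta),
\end{equation}
with $\fn_3$ negligible.

Subdivide $\gamma$ by points $w_0,\dots,w_N=w_0$ into $N\le2\delta^{-2n-1}$ segments of length at most $\delta$. Then $g_\gamma=g_{w_{N-1}w_N}\circ\dots\circ g_{w_0w_1}$. Let $v_l$ be the image of $v$ under the first $l$ of these maps. By \eqref{eq:near}, $|v_{l+1}-v_l-c(w_l,w_{l+1})|\le e|v_l-v|$. Since $Ne\le1$, we get inductively $|v_l-v|\le3ND_{k+1}$, so that $v_l\in Y$, and
\begin{equation}\label{eq:additive}
\Big|g_\gamma(v)-v-\sum_lc(w_l,w_{l+1})\Big|\le3N^2eD_{k+1}.
\end{equation}

\smallskip
{\it Filling the loop.} Take $\varphi_b$ and $x_b$ as in Step 2 of Section \ref{sec:criterion}, at the present scale $\delta$. Define the $\R^p$-valued 1-form
\[
\alpha=\sum c(x_b,x_{b'})\,\varphi_b\,d\varphi_{b'},
\]
where the sum is over the pairs for which $c$ is defined. Let $w\in T(C_*\rho_k)$. For $C_1$ large, all the $x_b$ which contribute at points of $B$ within $\delta$ of $w$ lie in $S$ and within $\kappa\delta/2$ of $w$. At these points put $u_w=\sum_bc(w,x_b)\varphi_b$. Then
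\[
\alpha-du_w=\sum\big(c(w,x_b)+c(x_b,x_{b'})-c(w,x_{b'})\big)\varphi_b\,d\varphi_{b'} .
\]
So \eqref{eq:cocycle} gives $|\alpha-du_w|\le C\eta/\delta$ and $|d\alpha|\le C\eta/\delta^2$ there. It also gives $u_w(w')=c(w,w')+u_{w'}(w')+O(\eta)$ for consecutive points $w,w'$ of the subdivision. Summing over the segments,
\[
\int_\gamma\alpha=\sum_lc(w_l,w_{l+1})+O(N\eta).
\]
Combining this with \eqref{eq:fill} and \eqref{eq:additive}, we obtain
\[
|g_\gamma(v)-v|\le\delta^{-A}\big(eD_{k+1}+\fn_3(\delta)\big),\qquad A=4n+C_*+3 .
\]
The exponent $A$ does not depend on $K$. Choosing $K$ so large that $L\ge A+1$, we get \eqref{eq:descent}.
\end{proof}

Thus (a) implies (b), and Theorem \ref{thm:main} follows.

\section{Normal forms, stability and examples}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
A finitely determined germ is of finite type \cite{Wall}. Every smooth germ with Taylor series $\Phi$ is right-left equivalent to $\Phi$, so (a) holds exactly when $\Phi$ is 1-acyclic. In that case Theorem \ref{thm:main} gives a complete system $f$. By the last paragraph of Section \ref{sec:GV} and Borel's lemma, we may assume that $f$ has Taylor series $\Phi$. Then $f$ is right-left equivalent to $\Phi$, which gives the normal form. If $\Phi$ is not 1-acyclic, Theorem \ref{thm:main} gives a structure with no complete system of first integrals, hence with no such normal form.
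\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reeb}]
By Theorem \ref{thm:main} and the regular Frobenius theorem, there is a complete system $f_x$ at each $x\in L$. Small balls of $L$ around $x$ are neighborhoods of $x$ in $f_x^{-1}(0)$, which is diffeomorphic to an algebraic set with at most an isolated singularity. So $L$ is an embedded compact set with finitely many conical singular points, and $\pi_1(L)$ is finitely generated.

Cover $L$ by finitely many such charts $f_a$, with each zero of $\Pi$ on $L$ lying in only one chart. Near a point of $L$ in an overlap, $f_a=\phi_{ab}\circ f_b$ for a unique germ $\phi_{ab}\in\mathrm{Diff}(\R^p,0)$, which is locally constant along $L$. This cocycle defines a homomorphism $\pi_1(L)\to\mathrm{Diff}(\R^p,0)$, whose linear part is what we call the linear holonomy. By Thurston's theorem \cite{Thurston}, a nontrivial finitely generated group of germs tangent to the identity has a nonzero homomorphism to $\R$. So our homomorphism is trivial, and suitable maps $\phi_a\circ f_a$ glue to a map $f$ near $L$. On a small compact neighborhood of $L$ we have $f^{-1}(0)=L$. Restricting $f$ to the preimage of a small open ball makes it proper.
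\end{proof}

The next lemma is the decomposition argument of \cite[Theorem 4.1]{DZ}, with Lemma \ref{lem:division} in place of de Rham's lemma.

\begin{lemma}\label{lem:decomp}
If $\hat f$ is of finite type, $q\ge2$, and $d\hat f(0)$ has rank $p-1$, then every smooth Nambu structure of formal type $\hat f$ is decomposable.
\end{lemma}

\begin{proof}
We may assume that $\hat f=(z,\hat h(z,w))$, with $z\in\R^{p-1}$ and $w\in\R^{q+1}$. Expand $\omega$ in the $dz_i$. Let the 1-form $\alpha$ be the coefficient of $dz_1\wedge\dots\wedge dz_{p-1}$, and let the 2-form $\beta_i$ be the coefficient of the same product with $dz_i$ omitted. Where $\alpha\ne0$, pointwise decomposability gives $\omega=\bigwedge_i(dz_i+\theta_i)\wedge\alpha$. Here the $\theta_i$ are 1-forms in the $dw$, determined modulo $\alpha$ by $\beta_i=\pm\theta_i\wedge\alpha$. In particular $\beta_i\wedge\alpha=0$ everywhere. The Taylor series of the coefficients of $\alpha$ generate an ideal of height $q+1\ge3$. By Lemma \ref{lem:division}, applied to $\alpha$ alone, the $\theta_i$ can be chosen smooth near $0$. The formula for $\omega$ then holds everywhere near $0$, since $\{\alpha\neq0\}$ is dense there.
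\end{proof}

Here are three families of maps $\hat f=(z,h(z,w))$ which satisfy (a). After a change of coordinates, every smooth representative has the same form, with $h$ changed by a flat function. By Lemma \ref{lem:decomp}, all smooth Nambu structures of these formal types have complete systems of smooth first integrals.

1) Let $h(0,\cdot)$ be any algebraically isolated singularity whose Hessian has at least three positive and three negative eigenvalues. By the splitting lemma we can write $h=Q(w')+g(z,w'')$, where $Q=\sum\pm w_i'^{\,2}$ and $g(0,\cdot)$ has zero 2-jet. The fiber over $(z,c)$ projects onto the convex set $\{|w''|^2+|g-c|\le R^2-|z|^2\}$. The fibers of this projection are contractible or homotopy equivalent to spheres of dimension at least 2. So $H^1=0$ by the Vietoris--Begle theorem.

2) Let $h=w_0^{\mu+1}+\sum_{i=1}^{\mu-1}z_iw_0^i+w_1^2+\dots+w_q^2$, with $q\ge3$ and $\mu\le p$ (cusps, swallowtails, and so on). Each fiber projects to a compact subset of the $w_0$-line, with points or $(q-1)$-spheres as fibers. So these maps are 1-acyclic. They are stable, and Corollary \ref{cor:normal} gives smooth normal forms.

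3) Let $h=|w|^4+\sum w_i^4+|z|^2|w|^2$, with $q\ge2$. Here the 2-jet of $\Pi$ vanishes. Every flat perturbation of $h$ is strictly convex in $w$ near $0$, so the fibers are empty, points or $q$-spheres.

\section{Final remarks}\label{sec:remarks}

Our results concern the foliation of $\Pi$, that is, $\Pi$ up to an invertible factor. In the nondegenerate case this factor can be removed \cite{Zung}. In general it carries further invariants, such as the volumes of the compact leaves, and we have not studied them.

Decomposability is a hypothesis here, as it is in \cite{Mal2}. We do not know whether it follows from the formal type when $d\hat f(0)$ has corank at least 2.

Theorem \ref{thm:criterion} allows the leaf through the origin to have non-isolated singularities, but Theorem \ref{thm:main} does not. In the proof that (a) implies (b), finite type serves only to put us in codimension at least 3 and to establish Proposition \ref{prop:fill}. Any class of formal types for which this filling inequality can be proved would therefore give a further smooth Frobenius theorem.

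\end{document}
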